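# The density of states of two-dimensional random band matrices: analyticity and sharp asymptotics in the whole bulk

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $\Lambda=(\mathbb Z/L\mathbb Z)^2$, let $\Delta$ be its nearest-neighbour Laplacian, and put $J=(1-W^2\Delta)^{-1}$. Let $H$ be the centred Gaussian Hermitian matrix with $\mathbb E H_{ij}H_{kl}=J_{ij}\delta_{il}\delta_{jk}$. Write $\rho_L$ for its averaged density of states, and set
$$G(z)=\mathbb E(z-H)^{-1}_{00}\quad(\operatorname{Im}z>0),\qquad m(z)=\frac{z-i\sqrt{4-z^2}}2,\qquad \omega=\frac{\ln W}{2\pi W^2}.$$
Thus $\rho_{sc}=-\pi^{-1}\operatorname{Im}m$ on $(-2,2)$.

### Previous results

The literature other than the source is quoted from memory.

The source, Disertori–Lager [DL], proves
$$|\rho_L(E)-\rho_{sc}(E)|\le W^{-2}e^{K(\ln W)^\alpha}\qquad(\eta<|E|\le1.8)$$
for fixed $\alpha\in(0,1)$ and $\eta>0$. The bound is uniform over volumes built from cubes of size $W^2(\ln W)^\alpha$. They also prove smoothness, with errors $W^{-1+o(1)}$ for the derivatives. To my knowledge this is still the best pointwise, volume-uniform result in dimension two.

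Dimension three was treated by Disertori–Pinson–Spencer [DPS], and dimension one by M. and T. Shcherbina [SS] and Disertori–Lohmann–Sodin [DLS]. For orbital models, [CFGK] proves analyticity under dominant diagonal disorder, and [PSSS] proves upper bounds on the density.

Local semicircle laws, from [EKYY] to the two-dimensional work of Dubova–Yang–Yau–Yin [DYYY] on block profiles, cover the whole bulk and also control fluctuations. They require $L\le W^K$ and $\operatorname{Im}z\gg L^{-2}$. They therefore give neither the pointwise density nor the limit $L\to\infty$ at fixed $W$.

### The new result

**Theorem.** Fix $\kappa\in(0,1)$ and let $I=[-2+\kappa,2-\kappa]$. There are $c_0,c,W_0>0$, depending only on $\kappa$, such that the following holds for $W\ge W_0$.

**(a) Analyticity.** For every $L\ge W$, the function $G$ continues analytically to $\mathcal D=\{z:\operatorname{dist}(z,I)<c_0\omega\}$, and $|G-m|\le W^{-c}$ there.

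**(b) Expansion to all orders.** Let $G_g=O(\omega^{2g})$ be the explicit finite sums of diagrams in (19) below. For all $k,n\ge0$ there is $K=K(\kappa,k,n)$ such that, for all $L\ge KW$,
$$\sup_I\Big|\partial^n\Big(G-m-\sum_{g=1}^kG_g\Big)\Big|\le K\omega^{2k+2}.$$

**(c) Sharp rate.** For every $n\ge0$ there is $K=K(\kappa,n)$ such that, for all $L\ge KW$,
$$\sup_{E\in I}\left|\partial_E^n\left(\rho_L(E)-\rho_{sc}(E)-\frac{(\ln W)^2}{8\pi^3W^4}\,\frac{E^4-4E^2+2}{\sqrt{4-E^2}}\right)\right|\le K\frac{\ln W}{W^4}.$$

**(d) Infinite volume.** As $L\to\infty$ at fixed $W$, $\rho_L$ converges on $I$, with all derivatives, to a real-analytic function satisfying the bound in (c).

The error $W^{-2+o(1)}$ of [DL] is thus replaced by the exact order $W^{-4}(\ln W)^2$, with its coefficient, and the same rate holds for every derivative. The energy range becomes any compact part of the bulk, including $E=0$, and smoothness becomes analyticity.

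### Method and credit

The only result imported from [DL] is the integral formula (1). Blocks, Neumann comparison, and suppression of the second saddle by the fermionic determinant are ideas from [DPS, DL]. A deformed contour was used to reach the whole bulk in dimension one in [DLS]. Lemma 2 is the Parisi–Sourlas–Efetov–Wegner localization argument. Cauchy estimates in decoupling parameters and ribbon-graph expansions are classical.

Two steps differ from [DL]. First, we bend the contour along only a bounded number of modes per block, which costs only a constant per block. Second, one application of the Schwarz lemma replaces the inductive cluster expansion.

## 2. Preliminaries

Throughout, $L\ge W$ and $W$ is large. The constants $c,K>0$ depend only on $\kappa$, unless a subscript indicates otherwise, and may change from line to line. The pairing $(x,y)=\sum x_jy_j$ is bilinear, and $\|\cdot\|$ is the Euclidean or operator norm. We write $|i-j|$ for the sup-distance on the torus and $S_X$ for the restriction of a matrix $S$ to $X\times X$.

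Fix a $W$-independent neighbourhood $\Omega=\{\operatorname{dist}(z,I)<c\}$ on which $\operatorname{Im}m\le-c$ and
$$1-m^2=\mu+i\nu,\qquad\mu\ge c,\quad \nu\in\mathbb R.$$
For $z\in\Omega$ put
$$A_0=-W^2\Delta+\mu,\qquad A=A_0+i\nu,\qquad C=A_0^{-1},\qquad B=A^{-1}.$$

Cut $\mathbb Z/L\mathbb Z$ into intervals with between $W$ and $3W$ points. A *block* $\square$ is a product of two such intervals, and $\square_0$ is the block containing $0$. Let $\mathcal N_\square\ge0$ be $W^2$ times the graph Laplacian of the rectangle $\square$ with free boundary conditions.

**Lemma 1.** For $z\in\Omega$:

1. $|B_{ij}|\le C_{ij}\le K\omega$ and $\sum_jC_{ij}e^{c|i-j|/W}\le K$.
2. $B_{jj}=\omega+O(W^{-2})$, $(C^2)_{ij}\le KW^{-2}$ and $\sum_jC_{ij}^3\le KW^{-4}$.
3. $\mathcal N_\square\ge4/9$ on mean-zero vectors, and $(\mathcal N_\square+\mu)^{-1}_{jj}\le K\omega$.

*Proof.* If $\mathsf P$ is the simple random walk kernel, then
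$$B=\sum_{n\ge0}(4W^2\mathsf P)^n(4W^2+\mu+i\nu)^{-n-1}.$$
This gives $|B_{ij}|\le C_{ij}$. One coordinate of the $n$-step walk on $\mathbb Z^2$ has exponential moment $((1+\cosh t)/2)^n$. Taking $t=\pm c/W$ gives the weighted bound.

The symbol of $-\Delta$ is $|p|^2+O(|p|^4)$ and is comparable to $|p|^2$, for $p\in\frac{2\pi}L\mathbb Z^2\cap(-\pi,\pi]^2$. For $s>1$,
$$L^{-2}\sum_p(1+W^2|p|^2)^{-s}\le K_sW^{-2}.$$
The case $s=2$ bounds $C^2$. The case $s=3/2$ and the Hausdorff–Young inequality bound the sum of cubes.

In the Fourier sum for $B_{jj}$, momenta $|p|\le1/W$ contribute $O(W^{-2})$. The other summands equal $W^{-2}|p|^{-2}+O(W^{-2}+W^{-4}|p|^{-4})$, and
$$L^{-2}\sum_{|p|>1/W}|p|^{-2}=\frac{\ln W}{2\pi}+O(1).$$
This gives the formula for $B_{jj}$. The same computation applies to $C_{jj}\ge C_{ij}$.

Finally, the cosine eigenvectors of $\mathcal N_\square$ are indexed by $n\in\mathbb Z^2\cap[0,3W)^2$. Their eigenvalues are at least $\frac49(n_1^2+n_2^2)$ and their squared entries are at most $4/|\square|$. This proves 3. ∎

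### The supersymmetric integral

Lemma 2.1 of [DL] states that, for $\operatorname{Im}z>0$,
$$G(z)=\mathbb E\Big[a_0\prod_j\frac{z-ib_j}{z-a_j}\,\det(1-\mathsf FJ)\Big],\qquad \mathsf F=\operatorname{diag}\frac1{(z-a_j)(z-ib_j)},\tag{1}$$
where $a,b$ are independent centred real Gaussian vectors with covariance $J$.

Introduce real variables $u_j,v_j$, Grassmann variables $\psi_j,\bar\psi_j$, and
$$M_j=\begin{pmatrix}u_j&\bar\psi_j\\ \psi_j&iv_j\end{pmatrix}.$$
The supertrace $\operatorname{Str}$ is the upper diagonal entry minus the lower one.

Call an invertible complex symmetric matrix $S$ on $X\subset\Lambda$ *admissible* if $\operatorname{Re}S^{-1}>\max(0,\mu-1)$ as a quadratic form. Let $[\,\cdot\,]_S$ be the Grassmann Gaussian expectation with $[\psi_i\bar\psi_j]_S=S_{ij}$. For scalars $a_j,b_j$,
$$\Big[\prod_j(a_j-b_j\bar\psi_j\psi_j)\Big]_S=\det(\operatorname{diag}a+(\operatorname{diag}b)S).\tag{2}$$
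Define
$$\langle F\rangle_S=\frac{\det S^{-1}}{(2\pi)^{|X|}}\int e^{-\frac12(u,S^{-1}u)-\frac12(v,S^{-1}v)}[F]_S\,du\,dv.\tag{3}$$
Equivalently, this is the Berezin integral of $F\exp(-\frac12\sum S^{-1}_{ij}\operatorname{Str}M_iM_j)$, with a normalization independent of $S$.

Put
$$V(u)=-\log(1-mu)-mu-\tfrac12m^2u^2,\qquad D=m^2-\frac{m^2}{(1-mu)(1-imv)},$$
$$\alpha=e^{V(u)-V(iv)}=\frac{1-imv}{1-mu}e^{-m(u-iv)-m^2(u^2+v^2)/2},\qquad w(M)=\alpha\,(1-D\bar\psi\psi).$$
Both $\alpha$ and $\alpha D$ are holomorphic for $u\ne1/m$, and $\operatorname{Im}(1/m)\ge c$. Since $w=\operatorname{Sdet}(1-mM)^{-1}e^{-m\operatorname{Str}M-m^2\operatorname{Str}M^2/2}$, its Taylor series is
$$w(M)=\exp\sum_{d\ge3}\frac{m^d}d\operatorname{Str}M^d.\tag{4}$$
Write $w_Z=\prod_{j\in Z}w(M_j)$. Since $-\operatorname{Re}m^2=\mu-1$, admissibility ensures Gaussian decay of the integrand of $\langle w_Z\rangle_S$.

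**Lemma 2.** If $S$ is admissible on $X$ and $Z\subset X$, then $\langle w_Z\rangle_S=1$.

*Proof.* Consider the odd derivation
$$\mathcal Q=\sum_j\big[(u_j-iv_j)\partial_{\bar\psi_j}-\psi_j(\partial_{u_j}-i\partial_{v_j})\big].$$
It annihilates $\operatorname{Str}M_iM_j$. It also annihilates $w(M_j)$, because $V'(u)-V'(iv)=-(u-iv)D$. Moreover $\operatorname{Str}M_j^2=\mathcal Q[(u_j+iv_j)\bar\psi_j]$.

The Berezin integral of $\mathcal QF$ vanishes for rapidly decaying $F$. Hence $\langle w_Z\rangle_{(S^{-1}+t)^{-1}}$ has zero derivative in $t\ge0$. After rescaling $u,v$ by $t^{-1/2}$, dominated convergence shows that it tends to $w_Z(0)=1$ as $t\to\infty$. ∎

In (1), shift the contours to $a_j=m+u_j$ and $b_j=-im+v_j$. No pole is crossed. Using $z-m=1/m$, $J\mathbf 1=\mathbf 1$, $J^{-1}=A+m^2$ and (2), we get $G=\langle(m+u_0)w_\Lambda\rangle_B$. By Lemma 2,
$$G-m=\langle u_0w_\Lambda\rangle_B=\sum_{Y\ni\square_0}\langle F_Y\rangle_{B_X},\qquad F_Y=u_0w_{\square_0}\prod_{\square\in Y\setminus\{\square_0\}}(w_\square-1).\tag{5}$$
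Here $Y$ runs over sets of blocks, $X$ is the union of the blocks in $Y$, and the variables outside $X$ have been integrated out.

Formula (5) continues $G$ analytically to $\Omega$ for each finite $L$. The task is to bound it uniformly in $L$.

We have $G(-\bar z)=-\overline{G(z)}$, and the same symmetry holds for $m$ and for the $G_g$ below. So in estimating (5) we assume
$$|z-E|<c_0\omega,\qquad E=2\cos\phi\in[0,2-\kappa],\qquad c\le\phi\le\pi/2.$$
The constant $c_0\le1$ is chosen in Section 5. The constants $K$ do not depend on it.

## 3. One-site estimates

For $\operatorname{Im}u\le0$ we have $|1-mu|\ge c(1+|u|)$. Take the branch of $V$ with $V(0)=0$. Since $V'(u)=m^3u^2/(1-mu)$,
$$|V'(u)|+|\partial_mV'(u)|\le K|u|\qquad(\operatorname{Im}u\le0).\tag{6}$$
Define
$$\gamma_s(t)=t-\frac{is}{\sqrt3}\,t_+\quad(0\le s\le1),\qquad V_\infty(u)=-\tfrac12m^2u^2,$$
where $t_+=\max(t,0)$. Call a pair $(s,\mathcal V)$ *allowed* if it is $(1,V)$, or $(s,V_\infty)$ with any $s\in[0,1]$.

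**Lemma 3.** For every allowed pair and all real $t,t'$,
$$\operatorname{Re}(\gamma_s(t)-\gamma_s(t'))^2\ge\tfrac23(t-t')^2,\qquad \operatorname{Re}\big[(1-m^2)\gamma_s(t)^2\big]\ge ct^2,$$
$$\operatorname{Re}\big[\tfrac12(1-m^2)\gamma_s(t)^2-\mathcal V(\gamma_s(t))\big]\ge ct^2.$$

*Proof.* The first inequality holds because the slope is at most $1/\sqrt3$. By (6) it suffices to prove the others at $z=E$, where $m=e^{-i\phi}$.

The second follows from $1-m^2=2\sin\phi\,e^{i(\pi/2-\phi)}$ and $\arg\gamma_s(t)^2\in[-\pi/3,0]$. For $V_\infty$, the third follows from the first.

For $V$ we must bound the real part of $f(u)=u^2/2+mu+\log(1-mu)$. Differentiating along the two rays gives
$$\frac1r\frac d{dr}\operatorname{Re}f(r)=\frac{r^2-r\cos\phi+2\sin^2\phi}{|1-mr|^2}\qquad(r<0),$$
$$\frac1r\frac d{dr}\operatorname{Re}f(re^{-i\pi/6})=\frac{\frac12r^2+\frac12-\cos(2\phi+\frac\pi3)}{|1-mre^{-i\pi/6}|^2}\qquad(r>0).$$
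Both right sides are at least $c$, since $c\le\phi\le\pi/2$. Integrate from $0$. ∎

For real $v$ define $\Phi$ by
$$e^{-\Phi(v)}=\max(|1-imv|,\tfrac12)\,e^{v\operatorname{Re}(im)-v^2/2}.$$
For $\operatorname{Im}u\le0$, the definitions give
$$|\alpha|\le\tilde\alpha,\qquad|\alpha D|\le K\tilde\alpha,\qquad\text{where }\ \tilde\alpha=e^{\operatorname{Re}V(u)+\mu v^2/2-\Phi(v)}.\tag{7}$$
Put $\sigma=2\sin\phi$ and $\delta=W^{-9/10}$. The second saddle is at $(u,v)=(0,\sigma)$.

**Lemma 4.** There is a constant $0<c_2\le\min(\mu,1/9)$ such that
$$\Phi(v)-W^{-10}v^2\ge c_2\operatorname{dist}(v,\{0,\sigma\})^2-K\omega\qquad(v\in\mathbb R).\tag{8}$$
If $|v-\sigma|\le\delta$ and $|u|\le3\delta$, then
$$\Phi(v)\ge\tfrac\mu2(v-\sigma)^2-K\delta^3-Kc_0\omega,\qquad D=-(\mu+i\nu)+O(\delta).\tag{9}$$

*Proof.* First let $z=E$, and put $y=v(v-\sigma)\ge-1$. Then
$$2\Phi=y-\log\max(1+y,\tfrac14)\ge c\min(y^2,|y|)\ge c\operatorname{dist}(v,\{0,\sigma\})^2.$$
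Near $\sigma$ we have $\Phi=y^2/4+O(|y|^3)$, and $\sigma^2/4=\mu/2$. Also $1-im\sigma=m^2$, so $D(0,\sigma)=m^2-1$.

Passing from $E$ to $z$ changes $m$ and $\mu$ by $O(c_0\omega)$, and changes $\Phi(v)$ by $O(c_0\omega|v|)$. Both claims follow. ∎

## 4. The Gaussian integral on a union of blocks

Fix $Y$, with union $X$, and let $\iota:\mathbb R^X\to\mathbb R^\Lambda$ be extension by zero. For $x\in\mathbb R^X$ put
$$\|x\|_1^2=(x,C_X^{-1}x)=\min\{(\tilde x,A_0\tilde x):\tilde x\in\mathbb R^\Lambda,\ \tilde x|_X=x\}.$$
The minimizer is $\mathcal Hx$, where $\mathcal H=C\iota C_X^{-1}$. By the maximum principle, $\mathcal H$ has nonnegative entries. Set $\|x\|_0=\|\mathcal Hx\|$.

The variational formula shows that $x\mapsto|x|$ and $x\mapsto x_+$ do not increase $\|\cdot\|_1$. It also gives
$$\|x\|\le\|x\|_0\le K\|x\|_1,\qquad\bigoplus_{\square\in Y}(\mathcal N_\square+\mu)\le C_X^{-1}\le KW^2.\tag{10}$$

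We use the coordinates $\xi=C_X^{-1/2}x$. The map $U=C^{1/2}\iota C_X^{-1/2}$ is an isometry, and
$$\|x\|_1=\|\xi\|,\qquad\|x\|_0^2=(\xi,U^TCU\xi).$$

**Lemma 5.** The matrix $B_X$ is invertible. Put $Q=B_X^{-1}$ and $1+\Sigma=C_X^{1/2}QC_X^{1/2}$. Then:

1. $\|U^TCU\|_{HS}^2+\|\Sigma\|_{HS}^2\le K|Y|$ and $\|\Sigma\xi\|\le K\|x\|_0$.
2. $\|Q\|\le KW^2$ and $|\det Q|\le K^{|Y|}\det C_X^{-1}$.
3. For each $s\in[0,1]$, every $x\in\mathbb R^X$ has a real extension $\tilde x$ with
$$\operatorname{Re}(\gamma_s(x),Q\gamma_s(x))\ge\operatorname{Re}(\gamma_s(\tilde x),A\gamma_s(\tilde x)),$$
where $\gamma_s$ acts coordinatewise. In particular, $\operatorname{Re}Q\ge C_X^{-1}\ge\mu$.

*Proof.* Positivity of $\mathcal H$, Lemma 1 and $C\mathbf 1=\mu^{-1}\mathbf 1$ give
$$\|CU\|_{HS}^2=\sum_{i\in\Lambda,\,j\in X}\mathcal H_{ij}(C^2)_{ij}\le KW^{-2}\sum_{i,j}\mathcal H_{ij}=\frac{K}{\mu W^{2}}\|\mathbf 1_X\|_1^2\le K|Y|.\tag{11}$$
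For the last step, use the extension $(1-\operatorname{dist}(\cdot,X)/W)_+$. It has gradient at most $1/W$ and is supported on at most $KW^2|Y|$ sites.

Next,
$$C_X^{-1/2}B_XC_X^{-1/2}=U^TA_0BU=1-i\nu U^TBU.$$
The Hermitian part of this matrix is $U^TA_0^2(A_0^2+\nu^2)^{-1}U\ge c$. So it is invertible and $\|1+\Sigma\|\le K$. By (10), $\|Q\|\le KW^2$. Moreover
$$\Sigma=i\nu(1+\Sigma)U^TBU.$$
Since $B^*B\le C^2$, we get $\|\Sigma\xi\|\le K\|CU\xi\|\le K\|x\|_0$. With (11), this proves 1.

Since $\operatorname{Re}(i\nu B)=\nu^2(A_0^2+\nu^2)^{-1}\le\nu^2C^2$, the same identity gives
$$\operatorname{Re}\operatorname{Tr}\Sigma\le\nu^2\|CU\|_{HS}^2+|\nu|\,\|\Sigma\|_{HS}\|CU\|_{HS}\le K|Y|.$$
Hadamard's inequality gives $|\det(1+\Sigma)|\le\exp(\operatorname{Re}\operatorname{Tr}\Sigma+\frac12\|\Sigma\|_{HS}^2)$. This proves 2.

For 3, let $u=\gamma_s(x)$. By the Schur complement formula there is $u_*\in\mathbb C^{\Lambda\setminus X}$ such that every extension $\tilde u$ of $u$, with values $u'$ outside $X$, satisfies
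$$(\tilde u,A\tilde u)=(u,Qu)+(u'-u_*,A_{\Lambda\setminus X}(u'-u_*)).$$
Choose $u'=\gamma_s(\operatorname{Re}u_*)$. Then $u'-u_*$ is purely imaginary, so the last term has nonpositive real part. The final assertion is the case $s=0$. ∎

### The contour

Let $\epsilon>0$ be a small constant. Let $P$ be the operator on $\mathbb R^X$ which, in the coordinates $\xi$, is the spectral projection of $U^TCU$ onto $(\epsilon,\infty)$. It is orthogonal for both $\|\cdot\|_0$ and $\|\cdot\|_1$. Write $l=Px$ and $h=x-l$. Then
$$\operatorname{rank}P\le K\epsilon^{-2}|Y|,\qquad\|l\|_1^2\le\epsilon^{-1}\|l\|_0^2,\qquad\|h\|_0^2\le\epsilon\|h\|_1^2.\tag{12}$$
Define
$$u^s(x)=\gamma_s(l)+h=x-\frac{is}{\sqrt3}(Px)_+.$$
All coordinates of $u^s(x)$ lie in the closed lower half-plane.

**Lemma 6.** One can fix $\epsilon=\epsilon(\kappa)$ so that the following holds. The Jacobian determinant of $u^1$ has modulus at most $K^{|Y|}$ almost everywhere. For $Z\subset X$ and an allowed pair $(s,\mathcal V)$, put
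$$\mathcal S_Z(u)=\tfrac12(u,Qu)-\sum_{j\in Z}\mathcal V(u_j).$$
Then there is a real symmetric matrix $T$ such that, for all $x$,
$$\operatorname{Re}\mathcal S_Z(u^s(x))-2W^{-10}\|u^s(x)\|^2\ge\tfrac12(\xi,(1-T)\xi),$$
$$0\le T\le1-c,\qquad\operatorname{Tr}T\le K|Y|+K\omega|Z|.$$

*Proof.* Apply Lemma 5(3) to $l$, and then Lemma 3 to each edge and site of $\Lambda$. This gives
$$\operatorname{Re}\mathcal S_Z(\gamma_s(l))\ge c(\tilde l,A_0\tilde l)\ge c\|l\|_1^2.$$
Adding $h$ produces three further terms.

- The quadratic term satisfies $\frac12\operatorname{Re}(h,Qh)\ge\frac12\|h\|_1^2$.
- For the cross term, $\operatorname{Re}(\gamma_s(l),C_X^{-1}h)=(l,C_X^{-1}h)=0$. Since $\|l_+\|_1\le\|l\|_1$,
$$|\operatorname{Re}(\gamma_s(l),Qh)|\le2\|l\|_1\|\Sigma C_X^{-1/2}h\|.$$
- Since $|\mathcal V'(u)|\le K|u|$, the potential changes by at most $K\sum_{j\in Z}|h_j|(|l_j|+|h_j|)$.

Young's inequality now gives
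$$\operatorname{Re}\mathcal S_Z(u^s(x))\ge c'\|l\|_1^2+\tfrac12\|h\|_1^2-K'\Big(\|\Sigma C_X^{-1/2}h\|^2+\sum_{j\in Z}h_j^2\Big),$$
with $0<c'\le1/4$ and $K'$ independent of $\epsilon$. By Lemma 5(1), (10) and (12), the bracket is at most $K\epsilon\|h\|_1^2$. Fix $\epsilon$ so that $K'K\epsilon\le1/4$.

The right side is then $\frac12(\xi,(1-T_0)\xi)$, where $0\le T_0\le1-2c'$ and
$$\operatorname{Tr}T_0\le\operatorname{rank}P+2K'\Big(\|\Sigma\|_{HS}^2+\sum_{j\in Z}C_{jj}\Big)\le K|Y|+K\omega|Z|.$$
Since $\|u^s(x)\|\le K\|\xi\|$ and $|X|\le9W^2|Y|$, we may take $T=T_0+KW^{-10}$.

The Jacobian is
$$\det\big(1-\tfrac i{\sqrt3}\chi P\big)=\det\big((1-\tfrac i{\sqrt3}P\chi)|_{\operatorname{Ran}P}\big),$$
where $\chi$ is diagonal with entries in $\{0,1\}$. For $y\in\operatorname{Ran}P$, positivity of $\mathcal H$, (10) and (12) give
$$\|P\chi y\|_0\le\|\chi y\|_0\le\big\||y|\big\|_0\le K\|y\|_1\le K\|y\|_0.$$
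So the Jacobian has modulus at most $K^{\operatorname{rank}P}\le K^{|Y|}$. ∎

## 5. A small factor for every block

**Proposition 7.** There are $c_0,c_1\in(0,1]$ with the following property. Every complex symmetric $\tilde B$ on $X$ with $\|\tilde B-B_X\|\le W^{-20}$ is admissible and satisfies
$$|\langle F_Y\rangle_{\tilde B}|\le W^{-c_1|Y|}.$$

*Proof.* Put $\tilde Q=\tilde B^{-1}$. Lemma 5 and a Neumann series give
$$\|\tilde Q-Q\|\le W^{-10},\qquad|\det\tilde Q|\le K^{|Y|}\det C_X^{-1}.$$
In particular $\operatorname{Re}\tilde Q\ge\mu-W^{-10}$, so $\tilde B$ is admissible.

**Step 1: deforming the contour.** For fixed $v$, the integrand in (3) is a finite sum of terms of the form
$$\exp\Big(-\tfrac12(u,\tilde Qu)+\sum_{j\in Z}V_\infty(u_j)\Big)f(u).$$
Here $f$ is holomorphic near $\{\operatorname{Im}u_j\le0\ \forall j\}$ and has at most exponential growth on that set.

By Lemma 6 for $V_\infty$, these terms have Gaussian decay on the contours $u^s$, uniformly in $s$. Stokes' theorem for the locally Lipschitz homotopy $u^s$ therefore lets us integrate over $u=u^1(x)$, $x\in\mathbb R^X$.

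**Step 2: the Grassmann integral.** Given $(x,v)$, assign to each block of $Y$ the first of the following types that applies.

- Type $x$: $|l_j|>\delta$ or $|h_j|>\delta$ for some $j\in\square$.
- Type $0$: $|v_j|\le\delta$ for all $j\in\square$.
- Type $\sigma$: $|v_j-\sigma|\le\delta$ for all $j\in\square$.
- Type $v$: all remaining cases.

We fix the resulting partition $Y=Y_x\cup Y_0\cup Y_\sigma\cup Y_v$ and bound its contribution. Call blocks of type $x$ or $v$ *large*. Let $Z$ be their union, and let $X_\sigma$ be the union of the blocks of type $\sigma$. Outside $Z$ we have $|u_j|\le3\delta$.

For each block $\square\ne\square_0$ of type $0$, write
$$w_\square-1=\oint_{|\zeta|=W^{1/2}}\frac{d\zeta}{2\pi i\,\zeta(\zeta-1)}\prod_{j\in\square}e^{\zeta(V(u_j)-V(iv_j))}(1-\zeta D_j\bar\psi_j\psi_j).$$
The measure in $\zeta$ has total variation at most $KW^{-1/2}$. If $\square_0$ has type $0$, take $\zeta=1$ there and use $|u_0|\le KW^{-1/2}$.

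In every other block $\square\neq\square_0$, expand $w_\square-1$ into its two terms. Call the block *empty* if the term $-1$ is chosen and *occupied* otherwise. If $\square_0$ is not of type $0$, it is occupied. Fix these choices too. Primes, as in $Z'$ and $X'_\sigma$, denote the occupied parts.

The Grassmann expectation now has the form (2). By Hadamard's inequality and Lemma 1, its modulus is at most $\prod_jr_j$, where
$$r_j^2=|a_j|^2+2\operatorname{Re}(\bar a_jb_j\tilde B_{jj})+KW^{-2}|b_j|^2,\qquad\tilde B_{jj}=\omega+O(W^{-2}).\tag{13}$$

- On an empty block, $r_j=1$.
- On a block of type $0$, we have $|\zeta|\,|\square|\delta^3\le K$ and $|\zeta D_j|\le KW^{-2/5}$. Hence $\prod_\square r_j\le K$.
- On an occupied block of type $\sigma$, (9) gives $r_j^2=|\alpha_j|^2(1-2\mu\omega+o(\omega))$. Hence $r_j\le\tilde\alpha_je^{-\mu\omega/2}$. Also $\sum_\square|V(u_j)|\le K$.
- On an occupied large block, (7) gives $\prod_\square r_j\le W^K\prod_\square\tilde\alpha_j$.

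If $\square_0$ is large, use $|u_0|\le W^5e^{W^{-10}|u_0|^2}$. If it has type $\sigma$, use $|u_0|\le1$. The contribution is then at most
$$K^{|Y|}\,W^{-|Y_0|/2}\,e^{-\mu\omega|X'_\sigma|/2}\,W^{K(|Y_x|+|Y_v|)}\,I_xI_v,\tag{14}$$
where, with $\mathcal V=V$,
$$I_x=\int\frac{d\xi}{(2\pi)^{|X|/2}}\,e^{-\operatorname{Re}\mathcal S_{Z'}(u)+2W^{-10}\|u\|^2}\,\mathbf 1\{\text{all blocks of }Y_x\text{ have type }x\},$$
$$I_v=\mathbb E_{v\sim N(0,C_X)}\prod_{\square\in Y\setminus Y_0}\chi_\square(v)\exp\sum_{j\in\square}\big(\tfrac\mu2v_j^2-\Phi_\square(v_j)+W^{-10}v_j^2\big).$$
Here $\Phi_\square=\Phi$ on occupied blocks and $\Phi_\square(v)=\mu v^2/2$ on empty blocks. The indicator $\chi_\square$ imposes the condition on $v$ belonging to the type of $\square$, and equals $1$ for type $x$.

**Step 3: the $x$-integral.** Bound the indicator for each $\square\in Y_x$ by
$$e^{-W\delta}\sum_{j\in\square,\ \pm}(e^{\pm Wl_j}+e^{\pm Wh_j}),$$
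and multiply out. Each exponent has the form $(p,l)+(p',h)=(b,\xi)$. Together, $p$ and $p'$ have one nonzero entry, equal to $\pm W$, in each block of $Y_x$. By (10) and Lemma 1(3),
$$\|b\|^2\le(p,C_Xp)+(p',C_Xp')\le K|Y_x|\ln W.$$
By Lemma 6, each resulting integral is at most
$$\det(1-T)^{-1/2}e^{K\|b\|^2}\le e^{K\operatorname{Tr}T+K\|b\|^2}.$$
Therefore
$$I_x\le K^{|Y|}W^{K(|Y_x|+|Y_v|)}e^{-W^{1/10}|Y_x|}.$$

**Step 4: the $v$-integral.** We bound each block factor in $I_v$ by a sum of exponentials of convex functions. The product of these bounds is convex. By Jensen's inequality and (10), its expectation can only increase when $C_X$ is replaced by $\bigoplus(\mathcal N_\square+\mu)^{-1}$. The expectation then factorizes over blocks.

*Occupied blocks of type $\sigma$.* By (9), the factor is at most
$$Ke^{Kc_0\omega|\square|}\exp\sum_{j\in\square}\big(\mu\sigma v_j-\tfrac\mu2\sigma^2\big).\tag{15}$$
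The last exponential has expectation $1$, because $\sum_\square v_j$ has variance $|\square|/\mu$. Choose $c_0$ so that $Kc_0\le\mu/4$. Together with the gain in (14), this block contributes at most $Ke^{-\mu\omega W^2/4}\le KW^{-c}$.

*Empty blocks.* The factor is $\chi_\square e^{W^{-10}\|v\|^2}$, with the norm taken on $\square$. For types $\sigma$ and $v$, some $|v_j|$ exceeds $\delta$, so $\chi_\square\le e^{-W\delta}\sum_{j,\pm}e^{\pm Wv_j}$. Gaussian integration and Lemma 1(3) give $W^Ke^{-W^{1/10}}$ for these two types, and $K$ for type $x$.

*Occupied large blocks.* Let $\bar v$ be the block mean, and let $a\in\{0,\sigma\}$ be nearest to $\bar v$. Then
$$|\square|(\bar v-a)^2\le2\sum_{j\in\square}\operatorname{dist}(v_j,\{0,\sigma\})^2+2\|v-\bar v\|^2.$$
By (8), the factor is at most
$$W^K\sum_{a\in\{0,\sigma\}}\exp\Big(\tfrac\mu2\|v\|^2-\tfrac{c_2}2|\square|(\bar v-a)^2+c_2\|v-\bar v\|^2\Big).$$
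The exponents are convex because $c_2\le\mu$. For type $v$ we may also insert $e^{-W\delta}\sum_{j,\pm}e^{\pm W(v_j-a)}$ into each summand.

After translation by $a$, the Gaussian integral has precision matrix $\mathcal N'$, equal to $c_2$ on constants and to $\mathcal N_\square-2c_2$ on mean-zero vectors. By Lemma 1(3), $\mathcal N'\ge c(\mathcal N_\square+\mu)$, and hence
$$\frac{\det(\mathcal N_\square+\mu)}{\det\mathcal N'}\le e^{K\operatorname{Tr}(\mathcal N')^{-1}}\le W^K,\qquad e^{W^2(\mathcal N')^{-1}_{jj}/2}\le W^K.$$
So type $x$ contributes at most $W^K$, and type $v$ at most $W^Ke^{-W^{1/10}}$.

**Step 5: conclusion.** Call a block *rare* if it is large, or empty of type $\sigma$. Let $n_{\rm rare}$ be the number of rare blocks. We have shown that (14) is at most
$$K^{|Y|}\,W^{-c(|Y|-n_{\rm rare})}\,\big(W^Ke^{-W^{1/10}}\big)^{n_{\rm rare}}.\tag{16}$$
There are at most $8^{|Y|}$ choices of types and occupations. Summing over them proves the proposition. ∎

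## 6. Summing the expansion: proof of (a)

The blocks are indexed by a discrete torus. Let $d(\square,\square')$ be the sup-distance between their indices, so that $|i-j|\ge W(d-1)$ for $i\in\square$, $j\in\square'$. Put
$$\lambda=(\ln W)^2,\qquad q(\square,\square')=\lfloor d(\square,\square')/\lambda\rfloor,\qquad\tau(Y)=\min_{\mathcal T}\sum_{\{\square,\square'\}\in\mathcal T}q(\square,\square'),$$
where $\mathcal T$ runs over the trees with vertex set $Y$.

**Lemma 8.** $|\langle F_Y\rangle_{B_X}|\le W^{-c_1|Y|-\tau(Y)}$.

*Proof.* For $i\in\square$, $j\in\square'$, put $B(t)_{ij}=t^{q(\square,\square')}B_{ij}$. For $|t|\le W$, the Schur test and Lemma 1(1) give
$$\|B(t)-B_X\|\le K\sup_{d\ge\lambda}W^{d/\lambda}e^{-cd}\le W^{-20}.$$
So $\varphi(t)=\langle F_Y\rangle_{B(t)}$ is holomorphic on this disc. By Proposition 7 it is bounded by $W^{-c_1|Y|}$.

We claim that $\varphi$ vanishes at $0$ to order at least $\tau(Y)$. For each pair $e$ of blocks with $q(e)>0$, replace $t^{q(e)}$ by an independent variable $t_e$. The expectation is holomorphic for $|t_e|<1$, by the same estimate.

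Let $\mathcal E$ be a set of such pairs which, together with the pairs having $q=0$, does not connect $Y$. Set $t_e=0$ for $e\notin\mathcal E$. The expectation then factorizes over components. A component $Y'$ not containing $\square_0$ contributes
$$\Big\langle\prod_{\square\in Y'}(w_\square-1)\Big\rangle=(1-1)^{|Y'|}=0$$
by Lemma 2.

Thus the support of every nonzero Taylor monomial, together with the pairs having $q=0$, connects $Y$. This proves the claim. The Schwarz lemma gives $|\varphi(1)|\le W^{-\tau(Y)}\sup_{|t|\le W}|\varphi(t)|$. ∎

There are at most $4^n$ rooted plane trees with $n$ vertices, and $\sum_{\square'}W^{-q(\square,\square')/2}\le K\lambda^2$. Summing over block positions from the leaves to the root gives
$$\sum_{Y\ni\square_0,\ |Y|=n}W^{-\tau(Y)/2}\le(K\lambda^2)^n.$$
Hence, for large $W$,
$$\sum_{Y\ni\square_0}W^{c_1(|Y|+\tau(Y))/2}\,|\langle F_Y\rangle_{B_X}|\le\sum_{n\ge1}(K\lambda^2W^{-c_1/2})^n\le1.\tag{17}$$
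By (5), $|G-m|\le W^{-c_1/2}$ on $\mathcal D$. This proves (a).

## 7. The asymptotic expansion

### Diagrams

By (4), the Taylor series of $u_0w_\Lambda$ is
$$\sum_{r\ge0}\frac1{r!}\sum_{d_1,\dots,d_r\ge3}\ \prod_{a=1}^r\frac{m^{d_a}}{d_a}\sum_{j_1,\dots,j_r\in\Lambda}(M_0)_{11}\prod_{a=1}^r\operatorname{Str}M_{j_a}^{d_a}.\tag{18}$$
Draw vertices $0,1,\dots,r$ with $1,d_1,\dots,d_r$ half-edges. Let $\varsigma$ be the permutation that rotates the half-edges cyclically at each vertex. A Wick pairing is a fixed-point-free involution $\pi$ of the half-edges. Its *faces* are the cycles of $\varsigma\pi$.

For a fixed supermatrix $R$, multiplying out the $2\times2$ matrices gives
$$\langle M_iRM_j\rangle_B=B_{ij}(\operatorname{Str}R)\,\mathrm{Id},\qquad\langle M_i\operatorname{Str}(RM_j)\rangle_B=B_{ij}R.$$
These are the GUE contraction rules with $\operatorname{Str}$ in place of $\operatorname{Tr}$. As for GUE, a pairing contributes one factor of $B$ per edge, and one factor $\operatorname{Str}\mathrm{Id}$ for every face except the one through vertex $0$.

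Since $\operatorname{Str}\mathrm{Id}=0$, only pairings with one face survive. These are connected. By Euler's formula they have $e=r+2g$ edges, where $g$ is the genus. From $2e\ge3r+1$ we get $r\le4g-1$, so $g\ge1$ and $2e<12g$. With $j_0=0$, define
$$G_g=\sum_{r=1}^{4g-1}\frac1{r!}\sum_{\substack{d_1,\dots,d_r\ge3\\1+\sum d_a=2r+4g}}\ \prod_{a=1}^r\frac{m^{d_a}}{d_a}\ \sum_{\pi\text{ with one face}}\ \sum_{j_1,\dots,j_r\in\Lambda}\ \prod_{\text{edges }ab}B_{j_aj_b}.\tag{19}$$

In each diagram choose a spanning tree. Bound the other $2g$ edges by $K\omega$, and sum along the tree using Lemma 1(1). Each diagram is then $O_g(\omega^{2g})$, so
$$|G_g|\le K_g\omega^{2g}\quad\text{on }\Omega.\tag{20}$$
The same argument shows that the terms with some $|j_a|\ge W(\lambda-1)$ sum to $O_g(e^{-c\lambda})$.

### Proof of (b)

Fix an integer $N\ge1$ and assume $L>3NW$. Call a quantity *negligible* if it is $O_{N,p}(W^{-p})$ for every $p$.

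Let $\mathcal Y_N$ consist of the sets $Y\ni\square_0$ with at most $N$ blocks, all within distance $N\lambda$ of $\square_0$. Then $|\mathcal Y_N|\le K_N\lambda^{2N}$. Every other $Y$ has $|Y|+\tau(Y)>N$. By (17), those other sets contribute at most $W^{-c_1N/2}$ to (5).

Fix $Y\in\mathcal Y_N$, so that $X\ne\Lambda$. Let $F_Y^{\le N}$ be the Taylor polynomial of $F_Y$ of total degree $N$ in $u,v,\psi,\bar\psi$. We claim that
$$\langle F_Y\rangle_{B_X}=\langle F_Y^{\le N}\rangle_{B_X}+O_N(W^{-N/5}).\tag{21}$$

Write both expectations on the contour $u^1(x)$, as in Step 1. By Lemmas 5 and 6 with $Z=\emptyset$, the modulus of the Gaussian measure on this contour is at most $K_N$ times a centred Gaussian probability measure. Under that measure, $l_j,h_j,v_j$ have variances at most $K\omega$. Let $\mathcal G$ be the set of $(x,v)$ for which every block has type $0$.

*The integral of $F_Y$ outside $\mathcal G$.* Terms with a rare block are negligible by (16). In the remaining terms, every block is of type $0$ or occupied of type $\sigma$, and $\emptyset\ne X_\sigma\ne\Lambda$. Use (15), but keep the covariance $C_X$:
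$$\mathbb E\exp\sum_{j\in X_\sigma}\big(\mu\sigma v_j-\tfrac\mu2\sigma^2\big)=\exp\Big(-\frac{\mu\sigma^2}2\big(\mathbf 1_{X_\sigma},(1-\mu C)\mathbf 1_{X_\sigma}\big)\Big)\le e^{-cW}.$$
Indeed, $1-\mu C=-W^2\Delta C\ge c(-\Delta)$, and $X_\sigma$ has at least $W$ boundary edges. So these terms are negligible too.

*The integral of $F_Y^{\le N}$ outside $\mathcal G$.* Its Grassmann expectation is bounded by $K_NW^{2N}(1+\|u\|+\|v\|)^N$. The Gaussian probability of $\mathcal G^c$ is at most $K_NW^2e^{-c\delta^2/\omega}$. By Cauchy–Schwarz, the integral is negligible.

*The difference on $\mathcal G$.* Put $\Psi(s)=[F_Y(sM)]_{B_X}$. This is a signed sum of at most $2^N$ terms
$$su_0\exp\Big(\sum_{j\in X'}\big(V(su_j)-V(isv_j)\big)\Big)\det\big(1+s^2\operatorname{diag}(D(su_j,sv_j))B_{X'}\big),\qquad X'\subset X.$$
For $|s|\le W^{1/5}$, the exponent is $O_N(W^{-1/10})$ and $|s^2D|\le KW^{-3/10}$. By (13), $\Psi$ is bounded by $K_N$ on this disc, where it is holomorphic. Cauchy's estimate gives
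$$\big|[F_Y-F_Y^{\le N}]_{B_X}\big|\le K_NW^{-N/5}\quad\text{on }\mathcal G.$$
This proves (21).

The polynomial $F_Y^{\le N}$ consists of the terms of (18) of degree at most $N$ for which the blocks containing $0,j_1,\dots,j_r$ form exactly $Y$. Such a term has $r+1\le N$. If its $Y$ is not in $\mathcal Y_N$, then some $|j_a|\ge W(\lambda-1)$. By the remark after (20), the total expectation of these terms is negligible.

Summing (21) over $\mathcal Y_N$, we obtain
$$G-m=(\text{sum of all one-face diagrams with }2e\le N)+O_N(W^{-cN}),$$
with $c$ independent of $N$. Given $k$, choose $N\ge12k$ with $cN\ge4k+4$. All diagrams of genus at most $k$ are then present, and the finitely many others are $O_N(\omega^{2k+2})$. Hence
$$\Big|G-m-\sum_{g=1}^kG_g\Big|\le K_k\omega^{2k+2}\quad\text{on }\mathcal D,\qquad L\ge K_kW.\tag{22}$$

For the $n$th derivative, apply (22) with $k+n$ in place of $k$, and use Cauchy's estimate on discs of radius $c_0\omega/2$. The extra terms $G_g$ with $k<g\le k+n$ have derivatives $O(\omega^{2g})$ on $I$, by (20) and Cauchy's estimate in the fixed domain $\Omega$. This proves (b).

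### Proof of (c)

We compute $G_1$. A connected ribbon graph with a distinguished leaf has no nontrivial automorphism. The factor $1/(r!\prod d_a)$ in (19) therefore makes each such graph count once.

Delete the leaf and its edge, and smooth out the vertex of degree two if one appears. What remains has one face, genus one and all degrees at least three, so it has at most two vertices. It is either the square or the hexagon with opposite sides glued, that is, a figure-eight or a theta graph.

Rotations of these polygons are transitive on corners and on sides. So in each case there is exactly one way to reattach the leaf at a corner, and one way on a side. Since $\sum_jB_{0j}=(1-m^2)^{-1}$, translation invariance gives
$$G_1=\frac1{1-m^2}\Big[m^5B_{00}^2+m^7B_{00}(B^2)_{00}+m^7\sum_jB_{0j}^3+m^9\sum_jB_{0j}^2(B^2)_{0j}\Big].$$
As a check, substituting $B_{ij}=1/(n(1-m^2))$ on $n$ sites gives $n^{-2}(z^2-4)^{-5/2}$, the classical GUE correction.

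By Lemma 1,
$$G_1=\omega^2\frac{m^5}{1-m^2}+O\Big(\frac{\ln W}{W^4}\Big)\quad\text{on }\Omega.$$
By Cauchy's estimate, the same error bound holds for every derivative on $I$. For $E=2\cos\phi$,
$$-\frac1\pi\operatorname{Im}\frac{m^5}{1-m^2}=\frac{\cos4\phi}{2\pi\sin\phi}=\frac{E^4-4E^2+2}{2\pi\sqrt{4-E^2}}.$$
Since $\rho_L=-\pi^{-1}\operatorname{Im}G$ on $I$, part (c) follows from (b) with $k=1$.

### Proof of (d)

By Wick's formula, $\mathbb E(H^{2p})_{00}$ is a sum of $(2p-1)!!$ amplitudes of connected graphs with propagator $J$. Each amplitude is at most $1$, because $J$ is a stochastic matrix. Each converges as $L\to\infty$, because $J$ is the periodization of a summable kernel on $\mathbb Z^2$. Odd moments vanish.

By Carleman's criterion, the averaged spectral measures converge weakly. Hence $G(z)$ converges for $\operatorname{Im}z>0$. By (a) and Vitali's theorem, it converges locally uniformly on $\mathcal D$ to a holomorphic function. So $\rho_L$ converges on $I$, with all derivatives, to a real-analytic function, and the bound in (c) passes to the limit. ∎
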